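\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\newtheorem{acorollary}[atheorem]{Corollary}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Heis}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cone}{\mathcal K}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bs}{\mathbin{\natural}}

\begin{document}
\title{Heisenberg homology of two-point configurations is not faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}
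\maketitle

\begin{abstract}
Blanchet, Palmer and Shaukat let the mapping class group of a surface with one boundary component act on the homology of its configuration spaces, with coefficients in a representation of the discrete Heisenberg group. They proposed the faithfulness of this action as a first step towards linearity. We show that the action on two-point configurations, the analogue of the Lawrence--Krammer--Bigelow representation, is unfaithful in large genus. Its kernel contains a non-abelian free group, the same one for all coefficients. The main step is to construct two arcs that intersect essentially but have zero Heisenberg intersection pairing.
\end{abstract}

\section*{Introduction}

The Lawrence--Krammer--Bigelow representation is the action of a braid group on the twisted homology of two-point configurations in a punctured disc. Bigelow \cite{Big01} and Krammer \cite{Kra} proved that it is faithful, so that braid groups are linear. Bigelow's proof rests on the fact that the twisted intersection pairing of two arcs vanishes only if the arcs can be made disjoint.

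Blanchet, Palmer and Shaukat \cite{BPS} extended the construction to positive genus, using the Heisenberg quotient $\Heis$ of the surface braid group. For every $n\geq2$ and every representation $V$ of $\Heis$, their main theorem gives a twisted action of the mapping class group on the homology of $n$-point configurations with coefficients in $V$. For $V=\Z[\Heis]$ they bound its kernel from above, by the intersection of the Magnus kernel with the $n$th term of the Johnson filtration. They suggest approaching linearity in two steps: prove faithfulness for $\Z[\Heis]$ by Bigelow's method, and then pass to a finite-dimensional $V$. We show that for $n=2$ the first step fails.

\begin{notation}
We write $\Sigma=\Sigma_{g,1}$, with mapping class group $\mathfrak M(\Sigma)$ and with $\partial\Sigma$ divided into two intervals $\partial^-$ and $\partial^+$. We put
\[
\V_n(\Sigma;V)=H_n^{BM}\bigl(\mathcal C_n(\Sigma),\mathcal C_n(\Sigma,\partial^-);V\bigr),
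\]
where $\mathcal C_n(\Sigma,\partial^-)$ consists of the unordered configurations meeting $\partial^-$. We omit $V$ when it is $\Z[\Heis]$.
\end{notation}

\paragraph{The kernel.}
Our main result bounds the kernel from below.

\begin{atheorem}[Theorem \ref{thm:kernel}]\label{A}
There is an integer $g_0$ with the following property. For every $g\geq g_0$, two Dehn twists about separating curves in $\Sigma$ generate a free group $F$ of rank two whose second derived subgroup $F''$ acts trivially on $\Heis$ and on $\V_2(\Sigma)$.
\end{atheorem}

\paragraph{Other coefficients.}
Untwisted representations are obtained in \cite[Theorems B, C and D]{BPS} from the linearised translation action and from the Schr\"odinger representations. These inherit the kernel.

\begin{acorollary}\label{B}
For $g\geq g_0$, the group $F''$ acts trivially on $\V_2(\Sigma;V)$ for every representation $V$ of $\Heis$. In particular, for $n=2$ none of the linear or projective representations of \cite[Theorems B, C and D]{BPS} is faithful.
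\end{acorollary}

\paragraph{The intersection pairing.}
Theorem \ref{A} comes from the failure of Bigelow's key lemma.

\begin{atheorem}[Theorem \ref{thm:null}]\label{C}
For all large $g$ there are two arcs in $\Sigma$, with ends on $\partial^-$ and on $\partial^+$ respectively, that cannot be made disjoint although their Heisenberg pairings on one-point and on two-point configurations both vanish.
\end{atheorem}

The closest earlier work is by Detcherry and Martel \cite{DM}. They show that the action is faithful if the pairing detects essential intersections. They find essential pairs of arcs with zero pairing for $n=1$, and for $n\geq2$ after a power of the central generator of $\Heis$ has been killed. For $n\geq2$ and the full Heisenberg group, they prove faithfulness on a pure braid subgroup with $g$ strands and expect Bigelow's strategy to work. To our knowledge, neither a kernel element nor an essential pair with zero pairing was known in that case.

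\paragraph{The method.}
As in \cite{DM}, we treat handles as punctures. Bigelow's argument shows that the leading terms of a planar pairing all have the same sign. On a torus, the boundary behaves like a puncture of negative weight, and we use it to produce a negative leading term. We then push a puncture of large weight around the torus, and obtain finitely many pairings with a positive linear relation. Finally, a planar construction realises that relation by a single arc.

Deducing a kernel from a vanishing pairing is the strategy used for the Burau representation by Moody, Long--Paton and Bigelow (see \cite{Big99}). The use of order units in \S\ref{s:null} is borrowed from real algebra.

\begin{remark}
One would like to decide faithfulness for all $n$ and $g$, and we fall short of this. We do not treat $n\geq3$ or small genus, and we have not estimated $g_0$, which our proof makes very large. The assumption $n=2$ matters most in Proposition \ref{prop:sum}: a configuration divided between two arcs has a single point on each, and single points can be filtered out in a disc.
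\end{remark}

\paragraph{Outline.}
In \S\ref{s:arcs} we set up the pairing. In \S\ref{s:sums} we form linear combinations of arcs, and in \S\ref{s:gates} we form products on a torus. We prove Theorem \ref{C} in \S\ref{s:null}, and Theorem \ref{A} and Corollary \ref{B} in \S\ref{s:kernel}.

\section{Arcs on weighted surfaces}\label{s:arcs}

\subsection{The local system}

The homomorphism $\phi$ of \cite[\S1]{BPS} from the surface braid group to $\Heis$ sends the half twist to the central generator $u$. We set
\[
v=-u,\qquad \bar\phi=\operatorname{sgn}\cdot\,\phi ,
\]
where $\operatorname{sgn}$ is the sign of the underlying permutation. An unspecified power of $v$ is written $v^*$. We also use $\V_1$, with the local system obtained by keeping the second point on the boundary. A homeomorphism $f$ acts on the right $\Z[\Heis]$-module $\V_k$, with $f(\psi h)=f(\psi)f_\Heis(h)$. The automorphism $f_\Heis$ fixes $v$, and it is the identity for a twist about a separating curve.

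A \emph{weighted surface} $S$ is an oriented surface with one boundary component and finitely many punctures, each with a positive even \emph{weight}. Replacing a small disc around each puncture of weight $w$ by $\Sigma_{w/2,1}$ gives a surface $\widehat S$. We give $S$ the local system restricted from $\widehat S$.

Orient loops in the sense of the half twist. Under $\bar\phi$, a small loop of one point has value
\begin{itemize}
\item $v^2$ if it encircles the other point;
\item $v^w$ if it encircles a puncture of weight $w$;
\item $v^{-4-W}$ if it encircles the boundary, viewed as a hole, of a torus with total weight $W$.
\end{itemize}
Indeed, the boundary of a subsurface of genus $h$ is a product of $h$ commutators and has value $u^{\pm2h}$. The sign is determined by the fact that capping off $\Sigma_{g,1}$ imposes the relation $u^{2(g+1)}=1$ on two-point braids; see \cite{BGG} and \cite[\S1]{BPS}.

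\subsection{Arcs and their pairing}

Arcs are embedded and oriented, with each end on the boundary or at a puncture. Let $\alpha$ have no end on $\partial^+$. The configurations of $k$ points on $\alpha$, with a tether to the base point, define a class $\alpha^{(k)}\in\V_k(S)$. Two disjoint arcs define a class $\alpha\times\alpha'\in\V_2(S)$. If a system of arcs forms, with $\partial^-$, a spine containing all the punctures, then these classes form a basis. This is \cite[Theorem A(a)]{BPS}; for the version with punctures see \cite[Lemma 3.1]{Big04} and \cite[\S2]{PS}.

Let $\beta$ have no end on $\partial^-$ and no end in common with $\alpha$. Suppose that they cross at $x_1,\dots,x_l$ with signs $\epsilon_i$. Up to a global sign, the intersection pairing is
\[
\pair\alpha\beta_1=\sum_i\epsilon_i\,\phi(\ell_i),\qquad
\pair\alpha\beta_2=\sum_{i,j}\epsilon_i\epsilon_j\,\bar\phi(\ell_{ij}),
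\]
as in \cite[\S7]{BPS}. In the second sum $\beta$ is replaced by two parallel copies, and $(i,j)$ denotes the configuration with one point at $x_i$ on the first copy and one at $x_j$ on the second. The loop $\ell_{ij}$ reaches this configuration through $\alpha$ and returns through $\beta$. The loop $\ell_i$ is defined likewise.

The pairing is equivariant and is right linear in $\alpha^{(k)}$. If $\beta$ ends at punctures, it is a linear form over
\[
R=\Z[v^{\pm1}]\bigl[(1-v^j)^{-1}:j\geq1\bigr],
\]
since a unit multiple of the cycle on $\beta$ is then represented by a compact one \cite[\S2]{Big01}.

\begin{lemma}\label{lem:rule}
In a weighted disc, let $D$ be the $2$-chain bounded by the loop from $x_i$ to $x_j$ along $\alpha$ and back along $\beta$, with a suitable fixed sign convention. Let $c$ be the total weight in $D$, counted with multiplicity. Let $n_i$ and $n_j$ be the averages of the four multiplicities of $D$ around $x_i$ and $x_j$. If the term $(i,i)$ is $v^d$, then
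\[
(j,j)=v^{d+2c+2n_i+2n_j},\qquad (i,j)+(j,i)=\epsilon_i\epsilon_j(1+v)\,v^{d+c+2n_i-1/2}.
\]
The same ratios hold on a torus, for two crossings of the same pair of lifts to the plane. There the hole has weight $-4-W$ and multiplicities are summed over all lifts.
\end{lemma}

\begin{proof}
Move one point from $x_i$ to $x_j$. The exponent changes by $c$ plus twice the winding number around the other point, which is a half-integer when that point lies on the loop. The two copies of $\beta$ give the winding numbers $n_i\pm\frac14$. Argue in the same way at $x_j$.
\end{proof}

In particular, two arcs forming a single bigon that contains weight $w$ have pairings $\pm v^*(w)_1$ and $v^*(w)_2$, where
\[
(w)_1=1-v^w,\qquad (w)_2=(1-v^w)(1-v^{w+1}).
\]

\subsection{Twists}

A \emph{barbell} is an arc $\xi$ joining two punctures of weight $2$. Let $T_\xi$ be the Dehn twist about the boundary of its neighbourhood, in the direction that makes the exponents below positive.

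\begin{lemma}\label{lem:twist}
Given disjoint barbells, $\V_2(S)$ has a basis in which all their twists are triangular. The diagonal entry of $T_\xi$ is $1$, $v^4$ or $v^{10}$, according as the basis element has $0$, $1$ or $2$ points on $\xi$, and $(T_\xi-1)(T_\xi-v^4)(T_\xi-v^{10})=0$. Over $R$, the projection onto the last eigenspace is
\[
\Pi_\xi\psi=\kappa\,\xi^{(2)}\pair\psi\xi_2 ,
\]
where $\kappa$ is a unit of $R$ independent of $\xi$.
\end{lemma}

\begin{proof}
Choose a spine containing the barbells, with only one further arc entering the neighbourhood of each. Filter by the number of points on $\xi$. The twist changes the entering arc by a multiple of $\xi$. It carries the tether of each point on $\xi$ around both punctures, and it gives two such points a full twist. So it acts on the three graded pieces by $1$, $v^4$ and $v^{4+4+2}$.

By equivariance, $\pair\cdot\xi_2$ is an eigenform for $v^{10}$. It is surjective, as one sees from an arc crossing $\xi$ once. The corresponding eigenspace is generated by $\xi^{(2)}$, so the value of the form on $\xi^{(2)}$ is a unit. This value is computed in the neighbourhood of $\xi$, and we let $\kappa$ be its inverse.
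\end{proof}

\section{Linear combinations of arcs}\label{s:sums}

A \emph{probe} is an arc from $\partial^+$ to a puncture of weight $2$, tethered along the boundary. An arc with both ends on $\partial^+$ can be turned into a probe by stopping it at a new puncture just before its end. To \emph{enlarge} $S$ is to glue weighted discs to it along $\partial^+$. This multiplies existing two-point pairings by powers of $v^4$, since the tethers may pass new punctures.

\subsection{Tips}

A \emph{tip} $\tau$ is a weighted disc with an arc $e$ from $\partial^-$ to a puncture of weight $2$, and a probe $\beta_\tau$ ending at another puncture. It can be attached to a probe $\beta$ in $S$ as follows. Identify a neighbourhood of $e$ with a neighbourhood $N$ of $\beta$, so that the punctures correspond and the frontier $\hat e$ of the first corresponds to $N\cap\partial^+$. The rest of the disc then enlarges $S$, and $\beta_\tau$ becomes a probe $\beta*\tau$.

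An arc $\alpha$ in $S$ meets $N$ in chords parallel to $\hat e$, and $\alpha^{(k)}$ restricts there to a multiple of $\hat e^{(k)}$ whose coefficient is $\pair\alpha\beta_k$. Hence
\begin{equation}\label{eq:tip}
\pair\alpha{\beta*\tau}_k=A_k(\tau)\pair\alpha\beta_k,\qquad A_k(\tau)=(\pm1)^kv^*(2)_k\pair e{\beta_\tau}_k ,
\end{equation}
where $A_k(\tau)$ depends only on $\tau$. Likewise, if one point is held at a crossing outside $N$, the contribution of the other is multiplied by $A_1(\tau)$.

Let $\F\subset\Q(v)^\times$ be the group generated by $v^4$ and the non-zero $A_2(\tau)$. Consider two tips in which $\beta_\tau$ crosses $e$ once, in opposite directions. Both have $A_2=v^*(2)_2$. The two exponents have opposite parity, because the two braids $\ell_{11}$ induce different permutations. Thus $\F$ contains $v$ and $(2)_2$.

\subsection{Joining two probes}

\begin{lemma}\label{lem:join}
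Let $\beta_1,\beta_2$ be disjoint probes with consecutive starting points, and let $Q,w\geq2$ be even. In an enlargement of $S$ there is a probe $\beta$ such that, for every $\alpha$ in $S$,
\begin{align*}
\pair\alpha\beta_1&=\pm v^*(2)_1(Q)_1\Bigl(\pair\alpha{\beta_1}_1-v^{c_1+\eta(w-Q)}\pair\alpha{\beta_2}_1\Bigr),\\
\pair\alpha\beta_2&=v^*(2)_2(Q)_2\Bigl(\pair\alpha{\beta_1}_2+v^{c_2+2\eta(w-Q)}\pair\alpha{\beta_2}_2\Bigr)+Z.
\end{align*}
Here $\eta=\pm1$, $c_1\in2\Z$ and $c_2\in\Z$ are constants, and $Z$ is the sum of the terms with one point near each $\beta_s$.
\end{lemma}

\begin{proof}
Draw $\partial^+$ horizontally, with $\beta_1$ starting on the left. Add a puncture of weight $Q$ just left of the starting point of $\beta_1$, and another just right of that of $\beta_2$. Let $\gamma_s$ start from $\partial^+$ on the other side of $\beta_s$, run once around $\beta_s$, and end at the new puncture. Put a puncture of weight $w$ between $\gamma_1$ and $\gamma_2$. Let $\beta$ run from left to right between $\partial^+$ and these three punctures, making a detour around each $\gamma_s$ when it reaches it.

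Each detour has two oppositely directed strands running around $\beta_s$, with the puncture of weight $Q$ between them. Compute winding numbers using the short path from that puncture to $\partial^+$. The strand that descends on the left of $\beta_s$ has winding number zero. The other has winding number $\eta$ for $s=1$ and $-\eta$ for $s=2$. By Lemma \ref{lem:rule}, the detours therefore contribute $(2)_k\pair\alpha{\beta_s}_k$ multiplied by
\[
\prod_{i<k}\bigl(1-v^{\eta(Q+i)}\bigr)\qquad\text{and}\qquad v^{k\eta w}\prod_{i<k}\bigl(1-v^{-\eta(Q+i)}\bigr)
\]
respectively. This holds up to a common sign when $k=1$ and up to fixed powers of $v$, which are even when $k=1$. The formulas follow.
\end{proof}

A single detour is a tip, so $(Q)_2\in\F$.

Now apply the lemma in a disc, to an arc $e$ crossing each $\beta_s$ once in the same direction. Choose $w-Q$ so that $\pair e\beta_1=0$. In this case $Z=\pm v^*(1+v)(2)_1^2(Q)_1^2$. The coefficient of $(v-1)^4$ in $\pair e\beta_2$ is therefore $12Q(Q+1)\pm8Q^2\neq0$. We have found a tip with $A_1=0$ and $A_2\neq0$, which we call the \emph{filter}.

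\begin{proposition}\label{prop:sum}
Let $\beta_1,\dots,\beta_M$ be disjoint probes, in order along $\partial^+$, with $M\geq2$. Let $K_1,\dots,K_M\in\F$. In an enlargement of $S$ there is a probe $\beta$ such that, for some $\Phi\in\F$ and every $\alpha$ in $S$,
\[
\pair\alpha\beta_1=0,\qquad \pair\alpha\beta_2=\Phi\sum_sK_s\pair\alpha{\beta_s}_2 .
\]
Raising the weight of a certain new puncture by $2$ multiplies the last summand by $v^{\pm4}$ relative to the others.
\end{proposition}

\begin{proof}
By induction it suffices to treat $M=2$. Attach the filter to both probes. Then the one-point pairing and the term $Z$ in Lemma \ref{lem:join} vanish. By \eqref{eq:tip}, attaching further tips multiplies the ratio of the two coefficients by any prescribed element of $\F$, up to a power of $v^4$. The choice of $w-Q$ supplies any power of $v^4$. The puncture in the last assertion is the one of weight $w$.
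\end{proof}

\subsection{The available coefficients}

\begin{proposition}\label{prop:positive}
There is $r>1$ such that $\F$ contains every element of $\Q[v^{\pm1}]$ that is positive on both
\[
I_+=[r,\infty)\qquad\text{and}\qquad I_-=(0,1/r].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: functions positive on $(0,\infty)$.}
Apply Proposition \ref{prop:sum} in a disc, to an arc crossing two probes once each. The result is a tip, which shows that $\F\cup\{0\}$ is closed under addition. A polynomial positive on $[0,\infty)$ acquires non-negative coefficients after multiplication by a power of $1+v$ \cite[Theorem 56]{HLP}. So $\F$ contains every rational function that is finite and positive on $(0,\infty)$. Dividing $(2)_2$ by such a function gives $(v-1)^2\in\F$.

\emph{Step 2: a Laurent polynomial $\nu\in\F$ with $\nu(1)<0$.}
Take a disc with three punctures of weight $2$ in a row. Let $\xi$ join the first two and $\zeta$ the last two. Let $\delta$ be the loop from $\partial^+$ around the third, regarded as a linear form on $\V_2$. At $v=1$ the module $\V_2$ is a symmetric square of ordinary homology, so pure braids act trivially on it. Let $\mathsf s$ and $\mathsf t$ be the derivatives of $T_\xi$ and $T_\zeta$ at $v=1$, and let $\psi$ be the value of $\xi^{(2)}$ there.

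The arc $\xi$ misses $\delta$, while each of $T_\zeta^{\pm1}\xi$ forms one bigon with it. Both of these pairings are thus $6(v-1)^2+\cdots$. Since $T_\zeta+T_\zeta^{-1}=2+(v-1)^2\mathsf t^2+\cdots$, we get
\[
\delta\mathsf t\psi=0,\qquad \delta\mathsf t^2\psi=12 .
\]
By Lemma \ref{lem:twist}, $\mathsf s$ is diagonalisable with eigenvalues $0,4,10$. Its eigenprojections satisfy $\delta\pi_0=\delta$ and $\operatorname{im}\pi_{10}=\Q\psi$. The six differences of distinct eigenvalues are all different. So the Lie algebra generated by $\mathsf s$ and $\mathsf t$ contains each $\pi_i\mathsf t\pi_j$ with $i\neq j$, and hence contains
\[
\mathsf y=[\pi_0\mathsf t\pi_4,\pi_4\mathsf t\pi_{10}]+[\mathsf t,\pi_0\mathsf t\pi_{10}].
\]
As $\delta\mathsf t\pi_{10}=0$, we find $\delta\mathsf y\psi=\delta\mathsf t^2\psi\neq0$. Therefore some iterated bracket $\mathsf b$ of $\mathsf s$ and $\mathsf t$, of length $m$ say, has $\delta\mathsf b\psi\neq0$. The corresponding commutator $f$ of twists satisfies $f^{\pm1}=1\pm(v-1)^m\mathsf b+\cdots$.

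Let $e_1,e_2$ be the straight arcs from $\partial^-$ to the first two punctures, and let $e_3$ be the loop around both. The coefficients of $e_3^{(2)}$ along $e_1^{(2)}$, $e_1\times e_2$, $e_2^{(2)}$ are $(2)_2$, $(2)_1^2$, $(2)_2$, up to units. So the lowest-order terms at $v=1$ of the three classes $e_i^{(2)}$ span a space containing $\psi$. For some $i$, the two polynomials $\pair{f^{\pm1}e_i}\delta_2$ then vanish to the same order at $1$, with opposite leading coefficients. They come from tips, after adding punctures at free ends, so they lie in $\F$. Divide their product by the appropriate power of $(v-1)^2$ to get $\nu$.

\emph{Step 3.}
Choose $r>1$ with $\nu<0$ on $[r^{-2},r^2]$, and a rational number $c$ strictly between $r+r^{-1}$ and $r^2+r^{-2}$. Let $K$ be positive on $I_+\cup I_-$, and put $p=\bigl(c/(v+v^{-1})\bigr)^N$. For large $N$ the function $K-\nu p$ is positive on $(0,\infty)$. Indeed, $-\nu p$ is large on $[r^{-1},r]$, positive on $[r^{-2},r^2]$, and smaller than $K$ in absolute value elsewhere. Hence $K=(K-\nu p)+\nu p\in\F$.
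\end{proof}

We fix this $r$ from now on.

\section{Gates on a torus}\label{s:gates}

\subsection{Gates and signals}

Take $\R^2/\Z^2$ with a hole in the middle of the unit square, and call this square the \emph{cell}. Punctures and tethers lie in the cell. Let $a$ and $b$ be the values under $\phi$ of its horizontal and vertical edges. All pairings lie in the ring
\[
\Lambda=\bigoplus_{i,j\in\Z}\Z[v^{\pm1}]\,a^ib^j,\qquad ab=v^{\pm2}ba .
\]
A homeomorphism supported in the cell acts trivially on $\Lambda$. Changing a tether within the cell multiplies a two-point pairing by a power of $v$. Extra punctures placed in a collar of the hole affect nothing, since their weight is subtracted from that of the hole.

A \emph{wire} $\xi$ is a pair of parallel barbells $\xi^+,\xi^-$ in the cell, with neighbouring ends. We draw it as a single arc whose ends have weight $4$. A \emph{layer} is a finite set of disjoint wires.

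A \emph{gate} consists of an input layer on a weighted torus, a homeomorphism $f$ onto another weighted torus, and an output layer on the latter. The two layers use different punctures. We allow two kinds of $f$:
\begin{itemize}
\item in a \emph{wiring gate}, $f$ is the identity;
\item in a \emph{gate of direction} $t\in\{a,a^{-1},b\}$, the map $f$ pushes punctures along disjoint embedded paths, each of which crosses the edge of the cell once, in the direction $t^{-1}$.
\end{itemize}
In the second case $f_\Heis$ fixes $t$. It multiplies the transverse generator by $v^{\pm m}$, where $m$ is the total weight pushed.

Fix a sign $\pm$. If each input wire $\xi$ carries a \emph{signal} $x_\xi\in\Lambda$, then the output wire $\xi'$ carries
\[
x_{\xi'}=\sum_\xi\pair{f\xi^\pm}{\xi'^{\pm}}_2\,f_\Heis(x_\xi).
\]
In a gate of direction $t$, these pairings are polynomials of degree at most $2$ in $t^{-1}$. We \emph{normalise} by multiplying them by $t^2$ and replacing $f_\Heis$ by $x\mapsto t^{-2}f_\Heis(x)t^2$. This only multiplies all later signals on the right by a common unit.

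A \emph{circuit} is a sequence of gates in which each output layer is the next input layer. The first layer is a single wire with signal $1$. We assemble the gates on one weighted torus. The punctures not belonging to the current gate are kept in a collar of the hole, and consecutive gates are matched by a homeomorphism of the cell. After this, we allow the signal on each wire to be \emph{rescaled} by any power of $v^{10}$, independently for the two signs.

Each layer has a \emph{range} $\cL\subset\Lambda$, which contains its signals. The first range is $\Z[v^{\pm1}]$. A wiring gate does not change the range, and a gate of direction $t$ replaces $\cL$ by $\cL+t\cL+t^2\cL$.

\subsection{Channels}

Two barbells crossing once in the cell pair to a power of $v$. So a wiring gate can make any number of copies of each signal, and it can add two signals, always up to powers of $v$.

Our other gates are unions of \emph{channels}. A channel has one input wire and one output wire, and lies in a strip parallel to $t$. Different channels lie in disjoint strips and do not interact. The \emph{value} of a channel is its normalised pairing, up to a power of $v$.

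\begin{lemma}\label{lem:plain}
A strip missing the hole supports channels with values $1$ and $t^2$, and \emph{odd} channels with values $1\pm(1+v)v^it+v^jt^2$ for both signs. Inserting a puncture of weight $L$ between the strip and the edge of the cell replaces $t$ by $v^{\pm L}t$. The signs of this exponent are opposite on the two sides of the hole.
\end{lemma}

\begin{proof}
Push one end of a short wire slightly more than once around the strip. The output wire can cross the resulting spiral only in its final part, only in its initial part, or in both. In the last case the two signs can be made equal or, by passing around an end of the spiral, opposite. The loop between the two crossings is the core of the strip. It differs from an edge of the cell by the punctures between them, and the two edges parallel to $t$ are the same loop.
\end{proof}

The next channel is the one that uses the negative weight of the hole.

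\begin{lemma}\label{lem:negative}
Fix the channels of a gate outside a strip containing the hole, and choose one of $I_+$, $I_-$. That strip supports a channel with value $z_0+z_1t+z_2t^2$, where $z_2<0$ on the chosen interval.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray] (-3.2,-2.7)--(-3.2,2) (3.2,-2.7)--(3.2,2);
\draw[thick,blue] plot[smooth,tension=0.7] coordinates {(0.5,-2.35) (0,-2) (-1.45,-1.15) (-2,0.3) (-1,1.55) (0,1) (0.55,0.1) (0,-0.8) (-0.3,-1.05)};
\draw[thick,red] plot[smooth,tension=0.7] coordinates {(-0.5,-2.35) (0,-2) (1.45,-1.15) (2,0.3) (1,1.55) (0,1) (-0.55,0.1) (0,-0.8) (0.3,-1.05)};
\foreach \q in {(0.5,-2.35),(-0.5,-2.35),(0.3,-1.05),(-0.3,-1.05),(-1.5,0)} \fill \q circle (1.6pt);
\draw[fill=gray!40] (0,0.3) circle (0.17);
\draw[dashed,->] (-1.5,0)--(-3.2,0);
\draw[dashed,->] plot[smooth] coordinates {(3.2,0) (2.3,-0.1) (1.2,-0.7) (0.6,-1.3) (0,-1.5) (-0.7,-1.2) (-0.75,-0.55) (-0.05,-0.25)};
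\node at (-1.35,0.28) {$p$};
\node[blue] at (-1.95,1.35) {$\xi$};
\node[red] at (2,1.35) {$\xi'$};
\node at (0,-2.45) {$x_1$};
\node at (0,1.45) {$x_2$};
\node at (0.55,-0.72) {$x_3$};
\end{tikzpicture}
\caption{A negative channel. The hole is shaded, and $p$ is pushed along the dashed path.}
\label{fig}
\end{figure}

\begin{proof}
Draw the wires $\xi,\xi'$ as in Figure \ref{fig}. They cross at $x_1,x_2,x_3$ in this order along both, with $\epsilon_1=\epsilon_2=-\epsilon_3$. The arcs between $x_1$ and $x_2$ bound a disc $D_1$, with a convex corner at $x_1$ and a reflex corner at $x_2$. The arcs between $x_2$ and $x_3$ bound a bigon $D_2\subset D_1$ with the same orientation. The hole lies in $D_2$, and one end of each wire lies in $D_1\setminus D_2$.

Push a puncture $p$ from $D_1\setminus D_2$ across $\xi$, around the strip, and into $D_2$, without meeting $\xi$ again. This gives $\xi$ a thin finger. The new crossings occur after the finger has left the cell, so only $x_1,x_2,x_3$ contribute to $z_2$.

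Let $w_p$ be the weight of $p$, and let $W_0$ be the total weight of the other punctures of the gate. In the plane, $D_1$ together with the finger contains two lifts of $p$. So the weights in $D_2$ and $D_1$ are
\[
w_2=w_p-(4+W_0+w_p)=-4-W_0,\qquad w_1=w_2+8+w_p .
\]
For one of the two mirror images of the figure, Lemma \ref{lem:rule} gives, up to a power of $v$,
\[
z_2=1+v^{2w_1+2}+v^{2w_1+2w_2+3}+(1+v)\bigl(v^{w_1}-v^{w_1+w_2}-v^{2w_1+w_2+2}\bigr).
\]
Take $w_p=2W_0-2$, so that $w_1+w_2=-2$. Then
\[
z_2=1-v^{-2}+v^{2W_0+6}.
\]
This is negative on $I_-$ if $W_0$ is large, which we arrange by adding a puncture outside $D_1$. The other mirror image replaces $v$ by $v^{-1}$ and serves for $I_+$.
\end{proof}

\subsection{Realising a circuit by arcs}

\begin{proposition}\label{prop:realise}
Consider a circuit with $N$ layers, whose last layer has range $\cL$ and signals $Y_1^\pm,\dots,Y_M^\pm$. There are disjoint probes $\beta_1,\dots,\beta_M$, arcs $\alpha_k$ $(k\geq0)$ from $\partial^-$ to a puncture of weight $2$, and a unit $h\in\Lambda$ such that the elements $X_s(k)=\pair{\alpha_k}{\beta_s}_2\,h$ lie in $\cL$ and
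\[
X_s(k)=\sum_{|m|\leq10N}v^{mk}X_{s,m},\qquad X_{s,\pm10N}=\kappa^Nv^*\,Y_s^\pm .
\]
Here the $X_{s,m}\in R\otimes\Lambda$ do not depend on $k$.
\end{proposition}

\begin{proof}
Start with an arc in the cell that runs from $\partial^-$ to a new puncture and crosses the first wire once. Apply to it alternately the multitwist
\[
\prod_{\xi\text{ in the layer}}T_{\xi^+}^{\,k+c_\xi^+}\,T_{\xi^-}^{-k+c_\xi^-}
\]
and the homeomorphism of the next gate, ending with the multitwist of the last layer. The integers $c_\xi^\pm$ record the rescalings. Call the result $\alpha_k$. Let $\beta_s$ lie in the cell, end at a new puncture, and cross the $s$th wire of the last layer once and no other wire of that layer.

By Lemma \ref{lem:twist}, each multitwist acts as $\sum_{|m|\leq10}v^{mk}P_m$, with $P_m$ independent of $k$ and
\[
P_{\pm10}=\sum_\xi v^{10c_\xi^\pm}\Pi_{\xi^\pm}.
\]
Multiplying out gives the stated expansion, where $h$ is the unit that comes from normalisation.

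To bound the support, lift to the plane. The twists and the matching homeomorphisms preserve each cell. A gate of direction $t$ maps each cell into the union of itself and its neighbour in the direction $t^{-1}$. So the lift of $\alpha_k$ lies in a rectangle of cells that grows by one cell at each such gate. The exponents of $a$ and $b$ in a term of the pairing are the sum of the positions of the two cells containing its points. Hence $X_s(k)\in\cL$.
\end{proof}

\section{A vanishing pairing}\label{s:null}

We build one circuit and study it for each sign separately. Fix a sign, write $I=I_\pm$, and let $\cO$ be the ring of rational functions without poles on $I$. An element is \emph{positive} if it is positive throughout $I$. Positive elements are units. Every element of $\cO$ is bounded in absolute value by a power of $v$, and every positive element is bounded below by one. We extend scalars to $\cO$.

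The \emph{cone} $\cone$ of a layer is the set of combinations of its signals with coefficients non-negative on $I$. Write $x\leq y$ if $y-x\in\cone$. Write $x=O(y)$ if $-Ky\leq x\leq Ky$ for some positive $K$. The elements that are $O(y)$ form an $\cO$-module. A layer is \emph{saturated} if one of its signals is a positive multiple of $1$ and every element of its range is $O(1)$. The signals of a saturated layer span its range. The first layer of a circuit is saturated.

\begin{lemma}\label{lem:block}
Let a layer with $M$ wires and cone $\cone$ be saturated for both signs, and let $t\in\{a,a^{-1},b\}$. For every sufficiently large even $L$ there is a block of gates, depending only on $M,t,L$, with the following properties for both signs after suitable rescalings.
\begin{enumerate}
\item The output layer is saturated. Its number of wires does not depend on $L$.
\item The output cone $\cone'$ contains $\theta(\cone)$ and $t^2\theta(\cone)$, where $\theta$ is the automorphism of $\Lambda$ induced by the block. It fixes $v$ and $t$.
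\item In $\cone'$ we have $t^2\leq K$, for a positive $K$ depending only on $M,t,L$.
\item If $t=b$, then $\theta(a)=v^ma$, with $|m|\to\infty$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three gates of direction $t$, each preceded by a wiring gate. In each of them, every signal is copied and sent through channels of values $1$ and $t^2$. Thus $\cone'$ contains $t^{2i}\theta(\cone)$ for $0\leq i\leq3$, which gives (2).

The first gate also has a negative channel for $I_+$, fed with $1$. The second has one for $I_-$, fed with $1+\varepsilon t^2$. By rescaling, we can later make the positive element $\varepsilon$ as small as we wish. For either sign, the cone after two gates contains
\[
z\,(1+\varepsilon t^2),\qquad z=z_0+z_1t-t^2,\quad z_0,z_1\in\cO .
\]
For $I_+$ this holds because both $z$ and $t^2z$ lie in the cone.

In the third gate, every signal also passes through four odd channels, one of each sign on each side of the hole. We separate all the strips from the two edges parallel to $t$ by two punctures of weight $L$. We also push one of these punctures along a strip of its own, which gives (4). By Lemma \ref{lem:plain}, on one side of the hole the odd channels have values $1\pm y_1t+y_2t^2$, with $y_1,y_2$ positive and $y_2/y_1$ as small as we wish on $I$ for large $L$. The functions $z_0,z_1$ do not depend on $L$. So for large $L$, every signal $x$ entering the third gate satisfies in $\cone'$
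\begin{equation}\label{eq:odd}
tx=O(x+t^2x),\qquad z_0x+z_1tx\leq K_1x+\tfrac12t^2x .
\end{equation}
Here the positive element $K_1$ depends only on the gates, and we have suppressed the automorphism induced by the third gate.

Apply \eqref{eq:odd} to $x=1$ and $x=t^2$, and choose $\varepsilon<1/(4K_1)$. We obtain
\[
0\leq z(1+\varepsilon t^2)\leq\bigl(K_1-\tfrac12t^2\bigr)(1+\varepsilon t^2)\leq K_1-\tfrac14t^2-\tfrac\varepsilon2t^4 .
\]
Therefore $t^2\leq4K_1$, which is (3), and $t^4=O(1)$. The same calculation for $t^2z(1+\varepsilon t^2)$, using $x=t^2$ and $x=t^4$, gives $t^6=O(1)$.

Finally, let $x$ be a signal of the original layer. Since $x=O(1)$ in $\cone$, we have $t^{2i}\theta(x)=O(t^{2i})=O(1)$ in $\cone'$ for $0\leq i\leq3$. By \eqref{eq:odd}, the same holds for $t\theta(x)$, $t^3\theta(x)$ and $t^5\theta(x)$. These elements span the new range, which proves (1).
\end{proof}

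\begin{proposition}\label{prop:full}
There is a circuit whose last cone is its entire range, for both signs.
\end{proposition}

\begin{proof}
Use five blocks, with directions $a$, $a^{-1}$, $b$, $a$, $a^{-1}$. Fix the first two. After them we have $a^2\leq K_0$ and $a^{-2}\leq K_0$ for some positive $K_0$. The number of wires after the third block does not depend on its parameter $L$. We can therefore fix the gates of the last two blocks, and a common bound $K$ in (3) for them, before choosing that parameter.

Let the third block send $a$ to $v^ma$. Choose $\eta=\pm1$ so that $v^{\eta m}>1$ on $I$. After the third block,
\[
v^{2\eta m}a^{2\eta}\leq K_0 .
\]
One of the last two blocks has direction $t=a^{-\eta}$. By (2) we may multiply this inequality by $t^2$ there, and by (3) we obtain
\[
v^{2\eta m}\leq K_0t^2\leq K_0K .
\]
Choose $L$ so large that, for both signs, the function $v^{2\eta m}$ exceeds $K_0K$ on $I$. Then $-1$ lies in the last cone. Since the last layer is saturated, its cone is its entire range.
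\end{proof}

\begin{theorem}[Theorem \ref{C}]\label{thm:null}
There is a weighted torus $S$ with an arc $\alpha$ from $\partial^-$ to a puncture of weight $2$, and a probe $\beta$ ending at another puncture, such that
\[
\pair\alpha\beta_1=\pair\alpha\beta_2=0 .
\]
Moreover, $\pair\alpha\beta_2$ becomes non-zero when the weight of a certain puncture $o$ is raised by $2$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:realise} to the circuit of Proposition \ref{prop:full}, and work first on $I_+$. The function $\kappa$ has neither zeros nor poles there, so it has constant sign. Hence the elements $X_{s,10N}$ generate $\cL$ as a cone. View them as a linear map $Y\colon\cO^M\to\cL$. It has a right inverse $J$. Writing $-\sum_sX_{s,10N}$ as a non-negative combination gives a vector $K^0\in\ker Y$ with all entries positive.

The elements $v^{-10Nk}X_s(k)$ define a map $Y+E\colon\cO^M\to\cL$. The entries of $E$ are bounded on $I_+$ by $v^{C-k}$, with $C$ independent of $k$. For large $k$ the vector
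\[
K^0-J(1+EJ)^{-1}EK^0
\]
is therefore defined over $\cO$ and has positive entries. It lies in the kernel of $Y+E$. Multiplying by the square of a common denominator gives Laurent polynomials $K_s^+$, positive on $I_+$, with $\sum_sK_s^+X_s(k)=0$. For the same large $k$ we obtain similarly a relation $K^-$ that is positive on $I_-$.

For large $d$, the polynomials $K_s=v^dK_s^++v^{-d}K_s^-$ are positive on both intervals. They lie in $\F$ by Proposition \ref{prop:positive}, and
\[
\sum_sK_s\pair{\alpha_k}{\beta_s}_2=0 .
\]
Not all the pairings $\pair{\alpha_k}{\beta_s}_2$ vanish, since $Y+E$ is onto. Discard those that do, put $\alpha=\alpha_k$, and apply Proposition \ref{prop:sum}. Its last assertion provides $o$.
\end{proof}

To obtain Theorem \ref{C} as stated, replace $\alpha$ and $\beta$ by the loops around them. This multiplies the pairings by non-zero polynomials. The two loops cannot be made disjoint in $S$, since their pairing is non-zero for other weights. They therefore intersect essentially in $\widehat S$, and in every larger surface.

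\section{The kernel}\label{s:kernel}

We draw boundary connected sums as rows along $\partial^-$. For a summand $X$ of $\Sigma$, we now write $\V_k(X)$ for the $\Z[\Heis(\Sigma)]$-span of the classes of arcs in $X$. The basis of \S\ref{s:arcs} gives
\[
\V_2(X\bs Y)=\V_2(X)\oplus\bigl(\V_1(X)\times\V_1(Y)\bigr)\oplus\V_2(Y).
\]
A homeomorphism supported in $X$ preserves this decomposition, and on the middle term it acts on the first factor. The subgroups $\Heis(X)$ and $\Heis(Y)$ commute.

Take $S,\alpha,\beta$ from Theorem \ref{thm:null}, and let $h$ be the genus of $\widehat S$. Let $O'$ be a neighbourhood of $\beta$. Let $O$ be a neighbourhood of an arc that misses $\beta$ and has the same ends as $\alpha$. Choose a homeomorphism $f$ of $S$ that fixes the boundary and the punctures and carries this arc to $\alpha$. In $\widehat S$, the subsurfaces $O$ and $O'$ are summands of genus one. We place them at the two ends of the row, so that $\widehat S=O\bs A=A'\bs O'$.

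Each of $f(O)$ and $O'$ is a band with a handle at its end, and they meet only where the bands cross. On the first band, a class in $f\V_k(O)$ restricts to a multiple of $\alpha^{(k)}$. Its component in $\V_k(O')$ is given by pairings with cycles in $O'$, which restrict on the second band to multiples of the cycle on $\beta$. Exchanging the two arcs in the one-point pairing only inverts the loops and changes the signs. So Theorem \ref{thm:null} gives:
\begin{itemize}
\item[(N1)] for $k=1,2$, the elements of $f\V_k(O)$ have zero component in $\V_k(O')$;
\item[(N2)] $f^{-1}\V_1(O')\subset\V_1(A)$, and $f^{-1}(O')$ misses the handle of $O$.
\end{itemize}

For $g\geq3h$, write
\[
\Sigma=P\bs O_0\bs A_1\bs A_2\bs A_3\bs P'.
\]
Here $P$ and $O_0$ have genus one, each $A_i$ is a copy of $A$, and $P'$ has genus $g-3h+1$. Let $O_i$ be the copy of $O'$ at the right end of $A_i$, and let $f_i$ be the copy of $f$ on $O_{i-1}\bs A_i$. Let $T$ and $T'$ be the Dehn twists about the boundaries of $E=P\bs O_0$ and $E'=O_3\bs P'$. Put
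\[
x=f_1Tf_1^{-1},\qquad y=(f_3f_2)^{-1}T'(f_3f_2).
\]

\begin{theorem}[Theorem \ref{A}]\label{thm:kernel}
The separating twists $x$ and $y$ generate a free group $F$ of rank two. This group acts trivially on $\Heis$, and $F''$ acts trivially on $\V_2(\Sigma)$.
\end{theorem}

\begin{proof}
Separating twists act trivially on $\Heis$. Write $\Sigma=C\bs B$, where $C=E\bs A_1=C_0\bs O_1$ and $B=A_2\bs A_3\bs P'$. Then $x$ is supported in $C$, and $y$ is supported in $O_1\bs B$.

First, $y$ is the identity on $\V_2(C)$. For $\psi\in\V_2(C)$, property (N1) shows that every component of $f_2\psi$ has at most one point in $O_2$. Applying (N1) again, no component of $f_3f_2\psi$ has a point in $E'$. So $T'$ fixes $f_3f_2\psi$.

Second, $y$ preserves $\V_1(B)$. The image of $y-1$ on $\V_1(\Sigma)$ lies in $(f_3f_2)^{-1}\V_1(E')$, which is contained in $\V_1(B)$ by (N2). Also by (N2), the curve defining $y$ misses the handle of $O_1$. So the matrix of $y$ on $\V_1(B)$ has entries in $\Z[\Heis(B)]$.

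Now consider $U=U_1\oplus U_2$, where
\[
U_1=f_1\bigl(\V_2(E)\oplus\V_1(E)\times\V_1(A_1)\bigr),\qquad U_2=f_1\V_1(E)\times\V_1(B).
\]
This is the image under $f_1$ of the span of the classes with a point in $E$. Thus $x$ preserves $U_1$ and $U_2$, and acts trivially on $\V_2(\Sigma)/U$. The twist $y$ is the identity on $U_1\subset\V_2(C)$. By (N1) we have $f_1\V_1(E)\subset\V_1(C_0)$. Hence, on $U_2$, the twist $x$ acts on the first factor and $y$ acts on the second, with coefficients in commuting subrings. So $x$ and $y$ preserve $U$ and commute on it.

It follows that $F'$ acts trivially on both $U$ and $\V_2(\Sigma)/U$. Automorphisms with this property commute with each other, so $F''$ acts trivially on $\V_2(\Sigma)$.

It remains to prove freeness. Two Dehn twists generate a free group of rank two if their curves have geometric intersection number at least two \cite[Theorem 3.14]{FM}. Our curves are separating, so it suffices to show that $f_3f_2f_1(\partial E)$ and $\partial E'$ cannot be made disjoint.

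Return to the weighted surface, in which $P$ and $P'$ are once-punctured discs. The two curves bound neighbourhoods of two arcs with four distinct ends. If the curves could be made disjoint in $\Sigma$, then these arcs could be made disjoint in the weighted surface. Their pairing would then vanish for every choice of weights. Raise the weight of $o$ by $2$ in each of the three copies of $S$. Two points can reach $O_3$ only by passing together through $O_1$ and $O_2$. So the two-point pairing of the arcs is a product of three copies of $\pair\alpha\beta_2$ and of non-zero polynomials in $v$, up to units and automorphisms. It is non-zero because $\Z[\Heis]$ has no zero divisors. This contradiction completes the proof, with $g_0=3h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
By \cite[\S2]{BPS} there is a natural isomorphism $\V_2(\Sigma;V)\cong\V_2(\Sigma)\otimes_{\Z[\Heis]}V$. So $F''$ acts trivially on $\V_2(\Sigma;V)$. The group $F$ lies in the Torelli group, hence in the spin mapping class group of \cite[Theorem D]{BPS}. Since it acts trivially on $\Heis$, the isomorphisms used to untwist its action are the identity for the linearised translation action, and scalars for the Schr\"odinger representations. Thus $F''$ lies in the kernel of each linear or projective representation of the mapping class group or its spin subgroup. On the central extension of \cite[Theorem C]{BPS}, lifts of elements of $F''$ act by scalars. Commutators of such lifts then give non-trivial elements of the kernel.
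\end{proof}

\end{document}
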